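# A short proof of the Haagerup property for C′(1/6) groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arzhantseva and Osajda proved that finitely generated groups with infinite $C'(1/6)$ presentations have the Haagerup property. We give a short proof whose only input from small cancellation theory is Greendlinger's lemma. The proof also improves their linear separation constant from $1/12$ to $1/3$.

## 1. Introduction

A countable group has the *Haagerup property* if it has a metrically proper affine isometric action on a Hilbert space.

**Theorem A** (Arzhantseva–Osajda [AO]). *Every group with a $C'(1/6)$ presentation on finitely many generators, with finitely or infinitely many relators, has the Haagerup property.*

As in [AO], this follows from a comparison of the path metric $d$ with the number $d_{\mathcal W}$ of Wise's walls separating two vertices. The definitions are recalled in Sections 2 and 3.

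**Theorem B.** *Let $0<\lambda\le 1/6$, and let $X$ be a simply connected $C'(\lambda)$ complex whose 2-cells have even boundary length. Then for all vertices $p,q$,*
$$(1-4\lambda)\,d(p,q)\le d_{\mathcal W}(p,q)\le d(p,q).$$

**Previous results.** Wise [W] introduced these walls and settled the case of finite presentations. Arzhantseva and Osajda [AO, Theorem 4.3] proved Theorem B with the smaller constant $(1-6\lambda+4\lambda^2)/(2-4\lambda)$. Their proof has three parts.

1. It quotes Wise's structure theory: cells embed, walls are trees, each wall has exactly two complementary components, and carriers of walls are convex [W, 2.9, 3.12, 3.13, 3.18].
2. It estimates the density of separating walls in "relator neighborhoods" by a case analysis (the cases "Up", "Down" and "Down+", with subcases).
3. It combines the estimates on overlapping neighborhoods by a covering lemma.

Arzhantseva and Druţu [AD] gave another proof under a stronger small cancellation hypothesis, using Wise's work and their criss-cross decomposition. The graphical versions in [AO2] and [O] follow the scheme of [AO]. I know of no earlier proof for all $C'(1/6)$ presentations that is simpler than the one in [AO].

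**What is new.** The proof below does without all three parts.

- We work in the universal cover of the 1-skeleton, which is a tree, and consider only the *first* return of a wall to a geodesic. One application of Greendlinger's lemma then replaces the structure theory. None of the four results in item 1 is used or needs to be reproved.
- We count only the edges whose wall returns *later* along the geodesic. These lie in non-overlapping intervals, each with a one-line density estimate. No case analysis or covering lemma is needed.
- The constant improves from $1/12$ to $1/3$ at $\lambda=1/6$. As $\lambda\to0$ it tends to $1$ rather than $1/2$.

**What is borrowed.** The walls are Wise's. From [AO] we keep the plan of counting walls that cross a geodesic once, and of examining the first two cells along a wall that crosses it twice. Part (a) of Lemma 2 corresponds to their Lemma 4.1, and part (b) to their "Down" cases. Lemma 1 is a small part of the familiar description of bigons (compare [S]). The passage from walls to Hilbert space is due to Bożejko–Januszkiewicz–Spatzier [BJS] and Haglund–Paulin–Valette (see [CMV]). All of these steps are proved here.

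## 2. Axes and Greendlinger's lemma

Throughout, $X$ is a simply connected combinatorial 2-complex whose 2-cells, called *cells*, are attached along cyclically reduced closed edge paths. Write $\ell(c)$ for the boundary length of a cell $c$.

A *piece* is a path with two occurrences in boundaries of cells that are not related by an isomorphism of the boundary cycles commuting with the attaching maps. We assume the $C'(\lambda)$ condition with $\lambda\le1/6$: every piece in a cell $c$ is shorter than $\lambda\ell(c)$. The Cayley complex of a $C'(\lambda)$ presentation is such a complex.

We also assume that every $\ell(c)$ is even. This can be arranged by subdividing each edge in two, which preserves $C'(\lambda)$. Edges have length 1.

Let $\pi\colon T\to X^{(1)}$ be the universal cover of the 1-skeleton. Write $[x,y]$ for the segment between two points of the tree $T$, which need not be vertices, and $|\cdot|$ for length.

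Running around a cell $c$ forever in both directions gives a reduced path in $X^{(1)}$. Its lifts are lines in $T$, which we call *axes*. For such an axis $A$ put $\ell(A)=\ell(c)$. This depends only on $A$, since otherwise $c$ would contain arbitrarily long pieces. A common segment of two distinct axes projects to a piece, so
$$|A\cap B|<\lambda\min\{\ell(A),\ell(B)\}\qquad\text{for axes }A\ne B.\tag{1}$$

Call a segment $\alpha\subset T$ *taut* if $|\alpha\cap A|\le\ell(A)/2$ for every axis $A$. A lift of a geodesic edge path is taut, because more than half of the boundary of a cell can be replaced by the shorter complementary arc.

A *$t$-arc* is a path that runs along the boundary of a cell $c$ and has length greater than $t\,\ell(c)$ and at most $\ell(c)$. We quote one classical result.

**Greendlinger's lemma.** *Let $\omega$ be a nontrivial cyclically reduced closed path in $X^{(1)}$, read cyclically. Then $\omega$ is the boundary of a cell, or it contains two $\frac56$-arcs with disjoint interiors, or it contains three $\frac12$-arcs with disjoint interiors.*

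Disjointness refers to positions along $\omega$. For presentations, which is all that Theorem A needs, this is contained in [LS, Theorem V.4.5]. The statement is unaffected by subdividing edges.

For general complexes it follows from [MW, Theorem 9.4]. By that theorem, a reduced disc diagram with boundary $\omega$ is a single cell, or has two $i$-shells with $i\le1$, or has three with $i\le3$. Here an $i$-shell is a cell whose boundary consists of a subpath of $\omega$ and $i$ pieces.

**Lemma 1.** *Let $[x,y]$ and $[x,z]$ be taut segments with $y\ne z$ and $\pi(y)=\pi(z)$. Write $[x,y]\cap[x,z]=[x,v]$. Then some axis $B$ through $v$ satisfies*
$$|B\cap[v,y]|>\ell(B)/3\qquad\text{and}\qquad |B\cap[v,z]|>\ell(B)/3 .$$

*Proof.* The segment $[y,z]=[y,v]\cup[v,z]$ projects to a nontrivial reduced closed path. The cyclic reduction $\omega$ of this path is the projection of a subsegment of $[y,z]$, whose two ends give the base point of $\omega$.

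By tautness, every $\frac12$-arc of $\omega$ has in its interior either the base point or the point corresponding to $v$. So there cannot be three of them with disjoint interiors. In both remaining cases of Greendlinger's lemma, some $\frac56$-arc does not have the base point in its interior.

This arc lifts to a subsegment of $[y,z]$ that lies on an axis $B$ and is longer than $5\ell(B)/6$. By tautness, at most $\ell(B)/2$ of it lies on each side of $v$. Hence more than $\ell(B)/3$ lies on each side. ∎

## 3. Walls and first returns

Two edge midpoints of $X$ are *opposite* if they are the images of antipodal points on the boundary cycle of a cell. A *wall* is a class of the equivalence relation that this generates on the set of edge midpoints.

The boundary of a cell crosses a given wall $W$ an even number of times, because the crossings come in antipodal pairs. Since $X$ is simply connected, the same holds for every closed edge path. So the vertices split into two *sides* of $W$: the ends of an edge path lie on different sides exactly when the path crosses $W$ an odd number of times.

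Let $d_{\mathcal W}(p,q)$ be the number of walls that have $p$ and $q$ on different sides. Clearly $d_{\mathcal W}\le d$.

Fix a geodesic edge path from $p$ to $q$, and lift it to an oriented segment $\gamma\subset T$. The *wall of an edge* of $\gamma$ is the wall containing the projection of its midpoint. Call an edge of $\gamma$ *returning* if some later edge of $\gamma$ has the same wall.

**Lemma 2.** *One can assign to each returning edge $e$ an axis $A_e\supset e$ with the following properties. Let $I_e$ be the longest subpath of $\gamma$ that starts with $e$ and lies in $A_e$. Then:*

**(a)** $|I_e|>1+(\tfrac12-\lambda)\,\ell(A_e)$;

**(b)** *$A_f=A_e$ for every returning edge $f$ in $I_e$.*

*Proof.* Let $W$ be the wall of $e$. Let $m_0$ be the midpoint of $e$, and let $m$ be the midpoint of the *next* edge of $\gamma$ with wall $W$. Choose a shortest sequence
$$\pi(m_0)=x_0,\ x_1,\ \dots,\ x_n=\pi(m)$$
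in which consecutive points are opposite. The $x_i$ are distinct, and $n\ge1$ because $\pi$ is injective on $\gamma$.

**Step 1: a taut segment that follows the wall.** We lift the points $x_i$ to points $m_i\in T$, one at a time. Given $m_{i-1}$, a cell in which $x_{i-1}$ and $x_i$ are opposite gives an axis $A_i$ through $m_{i-1}$. Put $\ell_i=\ell(A_i)$. Both points of $A_i$ at distance $\ell_i/2$ from $m_{i-1}$ project to $x_i$.

There are only two directions at a midpoint, and both lie along $A_i$. So we may choose $m_i$ among these two points by the following rule:

- $[m_0,m_1]$ sets out towards $m$;
- for $i\ge2$, $[m_{i-1},m_i]$ sets out back towards $m_{i-2}$.

Let $0<i<n$. Then $A_i\ne A_{i+1}$, since otherwise $m_{i+1}=m_{i-1}$. Write
$$[m_{i-1},m_i]\cap[m_i,m_{i+1}]=[v_i,m_i].$$
The intersection $A_i\cap A_{i+1}$ contains this segment and also the remaining half of the edge through $m_i$. By (1),
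$$0<|[v_i,m_i]|<\lambda\min\{\ell_i,\ell_{i+1}\}-\tfrac12 .\tag{2}$$

Put $v_0=m_0$, $v_n=m_n$ and $\sigma_i=[v_{i-1},v_i]$. The picture shows the case $n=3$. The axis $A_2$ comes down through $m_1$, runs along $\sigma_2$, and goes up through $m_2$.

```
                 m1              m2
                 |               |
 m0 ------------ v1 ------------ v2 ------------ m3
         σ1              σ2              σ3
```

By (2), $\sigma_i$ is obtained from $[m_{i-1},m_i]$ by removing less than $\ell_i/6$ from each end. Hence
$$\ell_i/6<|\sigma_i|\le\ell_i/2 .$$
For $0<i<n$, the directions from $v_i$ to $m_{i-1}$, $m_i$ and $m_{i+1}$ are distinct. So $\sigma=\sigma_1\cdots\sigma_n$ is the segment $[m_0,m_n]$, and both $A_i$ and $A_{i+1}$ turn off $\sigma$ at $v_i$ towards $m_i$. Since $T$ is a tree, it follows that
$$A_i\cap\sigma=\sigma_i\qquad(1\le i\le n).\tag{3}$$

By (1), no axis other than $A_i$ contains $\sigma_i$. So if an axis $B$ is not one of the $A_i$, then $B\cap\sigma$ lies within at most two consecutive $\sigma_i$. Applying (1) again gives
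$$|B\cap\sigma|<\ell(B)/3\qquad\text{for every axis }B\notin\{A_1,\dots,A_n\}.\tag{4}$$
By (3) and (4), $\sigma$ is taut.

**Step 2: this segment lies on $\gamma$.** Suppose that $m_n\ne m$. Apply Lemma 1 to $\sigma=[m_0,m_n]$ and $[m_0,m]\subset\gamma$, obtaining a point $v$ and an axis $B$. By (4), $B=A_i$ for some $i$.

The two directions of $B$ at $v$ point towards $m_n$ and $m$. So $B\cap\sigma=\sigma_i$ begins at $v$, that is, $v=v_{i-1}$. The two segments leave $m_0$ in the same direction, so $v\ne m_0$ and $i\ge2$.

Now $A_i$ turns off $\sigma$ at $v$ towards $m_{i-1}$, and by (2) it reaches $m_{i-1}$ after a distance less than $\ell_i/6$. By Lemma 1, in this direction it follows $[v,m]$ for more than $\ell_i/3$. Hence $m_{i-1}$ lies on $\gamma$ strictly between $m_0$ and $m$. Since $\pi(m_{i-1})\in W$, this contradicts the choice of $m$.

Thus $m_n=m$ and $\sigma\subset\gamma$.

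**Step 3: conclusion.** We have $n\ge2$. Otherwise $A_1\cap\gamma$ would contain $[m_0,m_1]$ together with the first half of $e$, contradicting the tautness of $\gamma$.

Put $A_e=A_1$. By (3), $I_e$ runs from the initial vertex of $e$ to $v_1$. By (2),
$$|I_e|=\tfrac12+\tfrac12\ell_1-|[v_1,m_1]|>1+(\tfrac12-\lambda)\ell_1 .$$
Making such a choice for every returning edge gives (a).

For (b), let $f\ne e$ be a returning edge in $I_e$, so that $f\subset\sigma_1$. By (3), $A_f$ is none of $A_2,\dots,A_n$. In particular it does not contain $\sigma_2$, so $I_f\subset\sigma_1\sigma_2$. By (a) applied to $f$,
$$|A_f\cap\sigma|\ge|I_f|>\ell(A_f)/3.$$
Now (4) forces $A_f=A_1$. ∎

## 4. Proofs of the theorems

*Proof of Theorem B.* Let $e$ be a returning edge, and let $f$ be the last returning edge in $I_e$. By (b), $A_f=A_e$, so $I_f$ is a terminal subpath of $I_e$. By (a) and the tautness of $\gamma$, the number of edges of $I_e$ after $f$ is
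$$|I_f|-1>(\tfrac12-\lambda)\,\ell(A_e)\ge(1-2\lambda)\,|I_e| .$$
So at most $2\lambda|I_e|$ edges of $I_e$ are returning.

Let $e_1$ be the first returning edge of $\gamma$, let $e_2$ be the first returning edge after $I_{e_1}$, and continue until none is left. The paths $I_{e_k}$ share no edges, and together they contain all the returning edges. Hence $\gamma$ has at most $2\lambda|\gamma|$ returning edges.

If exactly $k\ge2$ edges of $\gamma$ have a given wall, then $k-1\ge k/2$ of them are returning. So at most $4\lambda|\gamma|$ edges share their wall with another edge of $\gamma$. The walls of the remaining edges are distinct, and each is crossed exactly once, so each separates $p$ from $q$. Therefore
$$d_{\mathcal W}(p,q)\ge(1-4\lambda)|\gamma|=(1-4\lambda)\,d(p,q).\qquad∎$$

*Proof of Theorem A.* Let a group $G$ act on $X$ by automorphisms, and fix a vertex $o$. Then $G$ permutes the set $H$ of pairs $(W,h)$, where $W$ is a wall and $h$ is one of its sides. Let $\rho$ be the induced action on real functions on $H$.

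For a vertex $p$, let $\chi_p$ be the indicator function of $\{(W,h):p\in h\}$. Then $\rho(g)\chi_p=\chi_{gp}$. The difference $\chi_p-\chi_q$ is finitely supported, and its squared norm in $\ell^2(H)$ is $2d_{\mathcal W}(p,q)$.

The map $b(g)=\chi_{go}-\chi_o$ satisfies $b(gg')=\rho(g)b(g')+b(g)$. So
$$g\cdot\xi=\rho(g)\xi+b(g)$$
defines an affine isometric action of $G$ on $\ell^2(H)$. By Theorem B,
$$\|g\cdot0\|^2=2\,d_{\mathcal W}(o,go)\ge\tfrac23\,d(o,go).\tag{5}$$

Now let $G$ be as in Theorem A. Take $X$ to be its Cayley complex with every edge subdivided in two, and take $o$ to be the identity vertex. Then $d(o,go)$ is twice the word length of $g$. Since $G$ is finitely generated, balls in the word metric are finite, so (5) shows that the action is proper. ∎

Inequality (5) applies equally to any group acting metrically properly on a simply connected $C'(1/6)$ complex. Such a group therefore acts properly on a space with walls and has the Haagerup property, which is the more general statement [AO, Theorem 5.1].
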